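\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bG{{\mathbb G}}
\def\bL{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\cD{{\mathcal D}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cf}{{\it cf.\/}\ }

\title[Determinants and linear relations]{Determinant hypersurfaces and
varieties of linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Aluffi and Marcolli on Feynman
integrals and the determinant hypersurface $\hat\cD_\ell\subset\A^{\ell^2}$. For
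suitable graphs with $\ell$ loops on a surface of genus $g$, the parametric integral
can be moved to $\A^{\ell^2}\sm\hat\cD_\ell$, with boundary in a fixed normal
crossings divisor $\hat\Sigma_{\ell,g}$, and for $\ell\le3$ the motive of the
resulting pair is mixed Tate. The motivic statement and the accompanying class in the
Grothendieck ring are read off from the two projections of one variety, which
parametrizes three vectors together with a linear relation among them. A variant of
the argument extends the theorem to four and five loops.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Deciding which Feynman integrals are periods of mixed Tate motives leads, graph by
graph, to the relative cohomology of a hypersurface complement (see \cite{BEK}, and
\cite{BB}, \cite{BD} for negative results). Aluffi and Marcolli \cite{AM} proposed to
treat many graphs with $\ell$ loops at once, in the space $\A^{\ell^2}$ of square
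matrices; their setting is taken up again in \cite{MN}. Here we give a simpler proof
of their result.

That result has two parts. The first concerns graphs embedded in a surface of genus
$g$, subject to a condition on the faces. It rewrites the parametric integral as the
integral of a form with poles on the determinant hypersurface $\hat\cD_\ell$, over a
simplex with boundary in a union $\hat\Sigma_\Gamma$ of components of a fixed normal
crossings divisor $\hat\Sigma_{\ell,g}$. The second part says that
$\A^{\ell^2}\sm\hat\cD_\ell$ is mixed Tate for all $\ell$, and that for $\ell\le3$ so
is the relative motive
\begin{equation}\label{pair}
\m(\A^{\ell^2}\sm\hat\cD_\ell,\ \hat\Sigma\sm\hat\cD_\ell),
\end{equation}
where $\hat\Sigma$ is any union of components of $\hat\Sigma_{\ell,g}$. We prove the
first part in Theorem~\ref{reduction}, and the second in Proposition~\ref{GL} and
Theorem~\ref{main}. The classes in the Grothendieck ring are computed in
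\S\ref{FrameSec}. No statement of \cite{AM} is used in the proofs.

The substance of the second part lies in the variety of linearly independent triples
$(v_1,v_2,v_3)$ with each $v_i$ in a given subspace $V_i$. In \cite[\S6]{AM} one first
solves the problem for two subspaces, then passes to the quotient by $v_3$, and
follows the images of $V_1$ and $V_2$ through five cases. This is done for classes in
the Grothendieck ring, and the refinement to motives is only indicated. We look
instead at the {\em dependent\/} triples, each with a relation $\sum c_iv_i=0$. A
nonzero $c_i$ can be absorbed into $v_i$ without leaving $V_i$, so the pairs $(v,c)$
form a union of products of tori and vector spaces, whatever the position of the
$V_i$. A triple of rank two has exactly one relation up to scale, and triples of rank
one can be written down. This is the whole argument. It needs no case distinction on
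the $V_i$, and it applies directly to motives because it only involves products. In
\S\ref{FiveSec}, which is not needed for the theorem of \cite{AM}, a variant shows
that \eqref{pair} is mixed Tate for $\ell\le5$.

Pairing a singular matrix with a vector in its kernel is the classical way to resolve
a determinantal variety. For graph hypersurfaces it appears in \cite[\S4]{BEK} and in
later work of Bloch, who stratified the incidence variety by vector bundles (see the
account in \cite{BDSW}). It is applied to the motive of the symmetric determinant in
\cite{Ha}, and over finite fields it corresponds to taking the average size of a
kernel, \cf\cite{RV}. Our contribution is its use for manifolds of frames. The divisor
$\hat\Sigma_{\ell,g}$, the use of coherently oriented faces, and the reduction to
frames by inclusion--exclusion are ideas of \cite{AM}. We shorten those steps in
\S\ref{FaceSec} and \S\ref{MotSec}, mainly by treating all faces alike.

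\bigskip

We fix the notation. Let $\Gamma$ be a connected graph with $n$ oriented internal
edges and $\ell=b_1(\Gamma)$ loops. For $t\in\A^n$, consider the bilinear form
\[
Q_t(u,v)=\sum_e t_e\,u_e v_e
\]
on $H_1(\Gamma,\Z)\subseteq\Z^n$. Its matrix in a basis of $H_1(\Gamma,\Z)$ defines a
linear map $\tau:\A^n\to\A^{\ell^2}$, and the graph polynomial is
$\Psi_\Gamma=\det\circ\,\tau$ (see \cite[\S2]{BEK}). Thus the graph hypersurface is
the preimage of $\hat\cD_\ell=\{\det=0\}$. Up to a prefactor, the parametric Feynman
integral is
\begin{equation}\label{Int}
\int_{\sigma_n}\frac{P^\beta\,\omega_n}{\Psi_\Gamma^{\alpha}},
\qquad \sigma_n=\Big\{t \,\Big|\, t_e\ge0,\ \sum_e t_e=1\Big\},
\end{equation}
where $\omega_n$ is the standard volume form of the simplex. For a massless theory in
dimension $D$, the polynomial $P$ is the second Symanzik polynomial,
$\beta=D\ell/2-n$ is assumed nonnegative, and $\alpha=\beta+D/2$. For a massive theory
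at zero momenta, $P$ is constant and $\alpha=D/2$. These specific values will play no
role.

Varieties are reduced separated schemes of finite type over a field $\K$ of
characteristic zero, for instance $\Q$. We write $[X]$ for the class of $X$ in the
Grothendieck ring, and $\bL=[\A^1]$.

\section{Feynman parameters and faces}\label{FaceSec}

\subsection{The divisor}

Put $f=\ell-2g+1$. Let $\gamma_1,\dots,\gamma_{f-1}$ be the first $f-1$ standard basis
vectors of $\Z^\ell$, and let $\gamma_f=-(\gamma_1+\cdots+\gamma_{f-1})$. Regard a
matrix $x\in\A^{\ell^2}$ as a bilinear form, and define $\hat\Sigma_{\ell,g}$ as the
union of the $\binom f2$ hyperplanes
\begin{equation}\label{Sigma}
x(\gamma_i,\gamma_j)=0,\qquad 1\le i<j\le f .
\end{equation}
The equation reads $x_{ij}=0$ for $j<f$, and $x_{i1}+\cdots+x_{i,f-1}=0$ for $j=f$, so
this is the divisor of \cite[Proposition 5.2]{AM}.

\begin{lem}\label{coords}
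A linear automorphism $x\mapsto y$ of $\A^{\ell^2}$ preserving $\hat\cD_\ell$ carries
$\hat\Sigma_{\ell,g}$ to the union of the coordinate hyperplanes $y_{ij}=0$,
$1\le i\le j\le\ell-2g$.
\end{lem}

\begin{proof}
Take $y=xC$, where $C$ is the invertible matrix whose columns are
$\gamma_2,\dots,\gamma_f$ followed by the last $2g$ standard basis vectors. Then
$y_{ij}=x(\gamma_i,\gamma_{j+1})$ for $i,j<f$.
\end{proof}

In particular $\hat\Sigma_{\ell,g}$ has normal crossings. In these coordinates the
divisor for any $g$ is part of the one for $g=0$.

\subsection{Embedded graphs}

Suppose that $\Gamma$ is embedded in a closed oriented surface $S$ of genus $g$, and
that all faces are open disks.

\begin{defn}
The embedding is {\em admissible\/} if the two sides of each edge belong to different
faces, and no two faces share more than one edge.
\end{defn}

This covers the combinatorial conditions used in \cite[\S5]{AM}.

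\begin{lem}
The embedding is admissible in each of the following cases.
\begin{enumerate}
\item It is a closed $2$-cell embedding (each face is bounded by a simple cycle), and
no two faces share more than one edge.
\item $\Gamma$ is $3$-edge-connected and the face width is at least $3$ (every simple
closed curve meeting $\Gamma$ in at most two points is contractible).
\item It is obtained from an admissible embedding by drawing a small looping edge at a
vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A simple cycle does not run through an edge twice. (2) Otherwise some simple
closed curve crosses one or two edges, once each, and misses the rest of $\Gamma$. It
is contractible, so it separates $S$, and deleting those edges disconnects $\Gamma$.
(3) The new edge is the whole boundary of a new face.
\end{proof}

\begin{thm}\label{reduction}
Let $\Gamma$ be admissibly embedded. For a suitable basis of $H_1(\Gamma,\Z)$, the map
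$\tau$ has a linear left inverse $\rho=(\rho_e)$, defined over $\Z$, such that
$\hat\Sigma_\Gamma=\{\prod_e\rho_e=0\}$ is a union of $n$ components of
$\hat\Sigma_{\ell,g}$. Consequently $\tau$ is injective,
$\tau^{-1}(\hat\Sigma_\Gamma)=\{\prod_e t_e=0\}$ contains $\partial\sigma_n$, and
\eqref{Int} equals
\begin{equation}\label{IntDet}
\int_{\tau(\sigma_n)}\frac{\rho^*(P^\beta\,\omega_n)}{\det(x)^{\alpha}}
\end{equation}
whenever either integral converges.
\end{thm}

\begin{proof}
The faces, oriented as $S$ is, form a basis of $H_2(S,\Gamma)$. By the exact sequence
\[
0\to H_2(S)\to H_2(S,\Gamma)\to H_1(\Gamma)\to H_1(S)\cong\Z^{2g}\to0,
\]
there are $f$ faces, their boundaries add up to zero, and the first $f-1$ boundaries
extend to a basis of $H_1(\Gamma,\Z)$. In this basis the boundaries are
$\gamma_1,\dots,\gamma_f$. An edge $e$ lies between two faces $i<j$, which traverse it
in opposite directions and share no other edge. Hence
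\[
Q_t(\gamma_i,\gamma_j)=-t_e ,
\]
and we may take $\rho_e(x)=-x(\gamma_i,\gamma_j)$. The remaining assertions follow
from $\rho\circ\tau=\mathrm{id}$ and $\det\circ\,\tau=\Psi_\Gamma$.
\end{proof}

The matrix $(Q_t(\gamma_i,\gamma_j))$ is the Laplacian of the dual graph, and the use
of Laplacian entries as edge coordinates goes back to Stanley \cite{Sta}.
Formula~\eqref{IntDet} by itself holds for any left inverse $\rho$, hence whenever
$\tau$ is injective; see \cite[Proposition 12.2]{Br} for the equivalence of
injectivity with $3$-edge-connectivity.

\begin{rem}{\rm
For rational momenta and integer exponents, the form in \eqref{IntDet} is defined over
$\Q$ and regular off $\hat\cD_\ell$, and the interior of the simplex avoids
$\hat\cD_\ell$. This is the sense in which \cite[Lemma 2.3]{AM} realizes \eqref{Int}
as a period on the determinant complement. The further assertion that \eqref{pair}
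governs the value of the integral is offered there as a heuristic, modulo divergences
\cite[Claim 2.4]{AM}. We do not prove or use it: the closed simplex usually meets
$\hat\cD_\ell$, and the form need not be closed.}
\end{rem}

\section{Stratifications and relative motives}\label{MotSec}

\subsection{The hypersurface complement}

Let $\m(X)$ and $\m^c(X)$ be the motive and the motive with compact support of a
variety $X$, in Voevodsky's triangulated category with rational coefficients. We need
four formal properties (\cite{Voe}, \S4.1 and Theorem~4.3.7).
\begin{itemize}
\item[(M1)] For $Y\subseteq X$ closed,
$\m^c(Y)\to\m^c(X)\to\m^c(X\sm Y)$ extends to a distinguished triangle.
\item[(M2)] $\m^c(X\times Y)=\m^c(X)\otimes\m^c(Y)$, and $\m^c(\A^d)=\Q(d)[2d]$.
\item[(M3)] For $X$ smooth of pure dimension $d$, $\m(X)=\m^c(X)^\vee(d)[2d]$.
\item[(M4)] For closed subvarieties $A$, $B$ of a variety,
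$\m(A\cap B)\to\m(A)\oplus\m(B)\to\m(A\cup B)$ extends to a distinguished triangle.
\end{itemize}
A motive is {\em mixed Tate\/} if it lies in the thick triangulated subcategory
generated by the $\Q(j)$, $j\in\Z$. This subcategory is closed under tensor products
and duals. A variety $X$ is called mixed Tate if $\m^c(X)$ is.

By a {\em stratification\/} we mean a finite partition that can be ordered so that the
union of the first $j$ pieces is closed for each $j$. Repeated use of (M1) gives the
rule
\begin{itemize}
\item[($*$)] {\em if, among a variety and its strata, all but one are known to be
mixed Tate, then so is the remaining one.}
\end{itemize}
By ($*$) and (M2), the varieties $\A^d$, $\A^d\sm\{0\}$, $\P^d$ and their products are
mixed Tate. The following well-known fact (\cf\cite[Theorem 4.3]{AM}) takes one step
of Gaussian elimination.

\begin{prop}\label{GL}
The variety $\mathrm{GL}_\ell=\A^{\ell^2}\sm\hat\cD_\ell$ is mixed Tate, with class
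$\prod_{i=1}^\ell\bL^{i-1}(\bL^i-1)$.
\end{prop}

\begin{proof}
Stratify by the position $j$ of the first nonzero entry of the first row. Record this
row, the rest of column $j$, and the complementary block obtained after using the
first row to clear that column. This identifies the stratum with
$(\bG_m\times\A^{\ell-j})\times\A^{\ell-1}\times\mathrm{GL}_{\ell-1}$, and both claims
follow by induction.
\end{proof}

\subsection{The motive of the pair}

For $Y\subseteq X$ closed, $\m(X,Y)$ denotes the cone of $\m(Y)\to\m(X)$. Its
cohomological realization is the relative cohomology of $(X,Y)$.

\begin{lem}\label{union}
Suppose that $\Lambda\sm\hat\cD_\ell$ is mixed Tate for every coordinate subspace
$\Lambda\subseteq\A^{\ell^2}$. Then, for every $g$ and every union $\hat\Sigma$ of
components of $\hat\Sigma_{\ell,g}$, the variety $\hat\Sigma\sm\hat\cD_\ell$ and the
motive \eqref{pair} are mixed Tate, as is the analog of \eqref{pair} with compact
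support.
\end{lem}

\begin{proof}
We claim that $\m$ and $\m^c$ of $W\sm\hat\cD_\ell$ are mixed Tate for every union $W$
of $k$ coordinate subspaces. For $k=1$ use the hypothesis and (M3). For $k>1$ write
$W=W'\cup\Lambda$, where $W'$, and hence $W'\cap\Lambda$, is a union of $k-1$
coordinate subspaces. The claim follows by induction, from (M4) for $\m$, and from
(M1) and $W\sm\Lambda=W'\sm(W'\cap\Lambda)$ for $\m^c$. By Lemma~\ref{coords} it
applies to $\hat\Sigma$ as well as to $\A^{\ell^2}$, and it remains to take cones.
\end{proof}

\section{Manifolds of frames and linear relations}\label{FrameSec}

\subsection{At most three subspaces}

For subspaces $V_1,\dots,V_r$ of a vector space of any finite dimension, the {\em
manifold of frames\/} $\F(V_1,\dots,V_r)$ is the open set of linearly independent
tuples in $V_1\times\cdots\times V_r$. For nonempty $I\subseteq\{1,\dots,r\}$ put
\[
a_I=\dim\bigcap_{i\in I}V_i,\qquad s_I=\dim\sum_{i\in I}V_i,\qquad
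d=\sum_{i=1}^r\dim V_i .
\]

\begin{thm}\label{frames}
For $r\le3$ and arbitrary subspaces $V_i$, the variety $\F(V_1,\dots,V_r)$ is mixed
Tate. Moreover,
\begin{equation}\label{class}
[\F(V_1,V_2,V_3)]=\bL^d-\bL^3+
\sum_{\emptyset\ne I\subseteq\{1,2,3\}}(\bL-1)^{|I|-1}
\big(\bL^{a_I+1}-\bL^{d-s_I}\big).
\end{equation}
\end{thm}

\begin{proof}
Stratify $Y=V_1\times\cdots\times V_r\cong\A^d$ by the loci $Y_k$ of tuples of rank
$k$. Thus $Y_0$ is a point and $Y_r$ is the manifold of frames. Let
$T_I\cong\bG_m^{|I|-1}$ be the set of vectors in $\A^r$ with support $I$ and first
nonzero coordinate $1$. These tori stratify $\P^{r-1}$.

A tuple of rank one whose nonzero members are indexed by $I$ has the form
$(b_1u,\dots,b_ru)$, for unique $b\in T_I$ and $0\ne u\in\bigcap_{i\in I}V_i$, and
$b$, $u$ depend regularly on the tuple. So $Y_1$ is stratified by the products
\begin{equation}\label{Y1}
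T_I\times(\A^{a_I}\sm\{0\}),
\end{equation}
and is mixed Tate. By ($*$), this settles $r\le2$.

Let $r=3$, and consider the variety of linear relations
\[
Z=\{(v,c)\in Y\times\P^2 \mid c_1v_1+c_2v_2+c_3v_3=0\}.
\]
First project to $\P^2$. Over $T_I$, substitute $w_i=c_iv_i$ for $i\in I$ and
$w_i=v_i$ for $i\notin I$. The equation becomes $\sum_{i\in I}w_i=0$, which no longer
involves $c$ and defines a subspace of codimension $s_I$ in $Y$. So $Z$ is stratified
by the products
\begin{equation}\label{Z}
T_I\times\A^{d-s_I},
\end{equation}
and is mixed Tate.

Now project to $Y$.
\begin{itemize}
\item The preimage of $Y_0$ is $\P^2$.
\item The preimage of a stratum \eqref{Y1} of $Y_1$ is its product with $\P^1$: the
equation there is $\sum b_ic_i=0$, which expresses $c_{\min I}$ in terms of the other
two coordinates.
\item The preimage of $Y_2$ is isomorphic to $Y_2$: the relation is unique, and it
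depends regularly on $v$ by Cramer's rule.
\item The preimage of $Y_3$ is empty.
\end{itemize}
Applied to $Z$, rule ($*$) shows that $Y_2$ is mixed Tate. Applied to $Y$, it then
shows that $Y_3$ is mixed Tate.

The same decompositions give
\[
\bL^d=1+[Y_1]+[Y_2]+[Y_3],\qquad
[Z]=1+\bL+\bL^2+(1+\bL)[Y_1]+[Y_2],
\]
whence $[Y_3]=\bL^d-[Z]+\bL[Y_1]+\bL+\bL^2$. Inserting \eqref{Y1} and \eqref{Z}, and
using $\sum_I[T_I]=1+\bL+\bL^2$, we obtain \eqref{class}.
\end{proof}

\begin{rem}{\rm
Formula \eqref{class} agrees with Lemma~6.6 in the arXiv version of \cite{AM} once the
signs of the last two terms there are reversed. As printed, that formula gives
$2(\bL-1)^3$ instead of $0$ for three distinct coplanar lines. The misprint does not
affect the class in Proposition~\ref{wheel} below.}
\end{rem}

\subsection{Three loops}

\begin{thm}\label{main}
Let $\ell\le3$, and let $\hat\Sigma$ be any union of components of
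$\hat\Sigma_{\ell,g}$, for instance $\hat\Sigma_{3,0}$ or a divisor
$\hat\Sigma_\Gamma$ from Theorem~\ref{reduction}. Then $\hat\Sigma\sm\hat\cD_\ell$ is
mixed Tate, and so is the motive \eqref{pair}, with or without compact support.
\end{thm}

\begin{proof}
Read row by row, a coordinate subspace of $\A^{\ell^2}$ is a product
$V_1\times\cdots\times V_\ell$, and its invertible elements form
$\F(V_1,\dots,V_\ell)$. Apply Theorem~\ref{frames} and Lemma~\ref{union}.
\end{proof}

Formula \eqref{class} also gives the class, off $\hat\cD_3$, of each of the $64$
intersections of components of $\hat\Sigma_{3,0}$. If $B_i$ is the set of positions
left free in row $i$ of $y$, then $a_I=|\bigcap_{i\in I}B_i|$ and
$s_I=|\bigcup_{i\in I}B_i|$. The classes of the locally closed strata, and of each
$\hat\Sigma_\Gamma\sm\hat\cD_3$, are the usual alternating sums of these. For the full
divisor, which belongs to the wheel with three spokes, no such summation is needed.

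\begin{prop}\label{wheel}
$[\hat\Sigma_{3,0}\sm\hat\cD_3]=\bL(6\bL^4-3\bL^3+2\bL^2+2\bL-1)(\bL-1)^3$.
\end{prop}

\begin{proof}
Off $\hat\Sigma_{3,0}$, the entries $y_{ij}$ with $i\le j$ range over $\bG_m^6$.
Pivoting on $y_{13}$ gives $y_{13}\det y=\delta z_1+z_2z_3$, where
$\delta=y_{12}y_{23}-y_{13}y_{22}$ and
\[
z_1=y_{13}y_{31}-y_{11}y_{33},\quad z_2=y_{13}y_{21}-y_{11}y_{23},\quad
z_3=y_{13}y_{32}-y_{12}y_{33}.
\]
The $z_i$ can replace $y_{31},y_{21},y_{32}$ as coordinates. Over the five-dimensional
subtorus $\delta=0$, invertibility means $z_2z_3\ne0$. Over the rest of $\bG_m^6$, it
excludes one value of $z_1$. Hence
\begin{align*}
[\mathrm{GL}_3\sm\hat\Sigma_{3,0}]
&=(\bL-1)^5\cdot\bL(\bL-1)^2+(\bL-1)^5(\bL-2)\cdot\bL^2(\bL-1)\\
&=\bL(\bL^2-\bL-1)(\bL-1)^6 .
\end{align*}
Subtract this from $[\mathrm{GL}_3]=\bL^3(\bL+1)(\bL^2+\bL+1)(\bL-1)^3$.
\end{proof}

\section{Four and five loops}\label{FiveSec}

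The theorem of \cite{AM} is now proved. Since Lemma~\ref{union} only requires
coordinate subspaces, comparing two projections takes us somewhat further, and answers
Question~$\mathrm{II}_\ell$ of \cite[\S5.3]{AM} for $\ell=4,5$. The corresponding
point counts over finite fields were studied by Stembridge, who found that they first
fail to be polynomial for $7\times7$ matrices (see \cite{Ste}, \cite{LLMPSZ}).

Let $E=\K^\ell$. The {\em pivot set\/} $p(H)$ of a subspace $H\subseteq E$ consists of
the positions of the first nonzero coordinates of its nonzero vectors; it has $\dim H$
elements. The subspaces with pivot set $J$ form a Schubert cell $C_J$. This is an
affine space, over which the reduced echelon basis trivializes the tautological
bundle.

The role of the tori $T_I$ passes to the {\em matroid strata\/} of the Grassmannians
\cite{GGMS}, defined by prescribing exactly which Pl\"ucker coordinates vanish. Along
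such a stratum, every set of columns of a basis matrix of $H$ has constant rank. Hence
$\dim(H\cap V)$ is constant for all coordinate subspaces $V$, and therefore so is
$p(H\cap V)$. In particular each $C_J$ is stratified by matroid strata.

\begin{lem}\label{matroid}
For $\ell\le5$, all matroid strata are mixed Tate.
\end{lem}

\begin{proof}
The map $H\mapsto H^\perp$ matches Pl\"ucker coordinates up to sign, so we may assume
$\dim H\le2$. For $\dim H\le1$ the strata are split tori. For $\dim H=2$, normalize
two independent columns of the basis matrix to be the identity. The stratum then
prescribes which entries vanish, and which of the columns with two nonzero entries
have equal slopes. It is thus the product of a split torus and a variety
$\{z\in\A^q\mid z_i\ne0,\ z_i\ne z_j \text{ for } i\ne j\}$. A complement of
hyperplanes is mixed Tate by ($*$) and induction on their number, since each further
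hyperplane removes from it a complement of fewer hyperplanes in a smaller space.
\end{proof}

\begin{thm}
For $\ell\le5$ and coordinate subspaces $V_1,\dots,V_\ell$ of $E$, the variety
$\F(V_1,\dots,V_\ell)$ is mixed Tate. Consequently Theorem~\ref{main} holds for
$\ell\le5$.
\end{thm}

\begin{proof}
Let $Y=V_1\times\cdots\times V_\ell$, and let $Y(J)$ be the locus of tuples whose span
has pivot set $J$. Fixing $J$ amounts to fixing the rank of the first $j$ columns for
every $j$, so these loci stratify $Y$, by semicontinuity of rank. We show by induction
on $|J|$ that $Y(J)$ is mixed Tate, using
\[
Z(J)=\{(v,H)\in Y\times C_J\mid v_1,\dots,v_\ell\in H\}.
\]

First project to $C_J$. Over a matroid stratum, each $H\cap V_i$ moves in a single
Schubert cell, so these spaces form a trivial vector bundle. The preimage of the
stratum is therefore its product with an affine space, and $Z(J)$ is mixed Tate by
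Lemma~\ref{matroid}.

Now project to $Y$. The preimage of $Y(I)$ is empty unless $I\subseteq J$. In that
case let $E'$ be the span of the basis vectors with indices outside $I$. It is
complementary to the span $R$ of any $v\in Y(I)$. Thus the subspaces $H\supseteq R$
are exactly the sums $R\oplus H'$ with $H'\subseteq E'$, and $H'=H\cap E'$. Moreover
$p(H)=I\sqcup p(H')$, since the left side contains the right and has the same
cardinality. So the preimage of $Y(I)$ is the product of $Y(I)$ with the Schubert cell
of subspaces of $E'$ with pivot set $J\sm I$. This cell is a point for $I=J$, and
($*$) completes the induction.

Finally $Y(\{1,\dots,\ell\})=\F(V_1,\dots,V_\ell)$, and Lemma~\ref{union} gives the
last assertion.
\end{proof}

The bound on $\ell$ entered only through Lemma~\ref{matroid}. We make no claim for
$\ell\ge6$.

\end{document}
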